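\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}
\title{The number of generators in bases of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shift invariant space $V\subseteq L^2(\R^d)$ of length $\ell$ has a frame of integer translates of $\ell$ functions, but in general this frame is redundant. We study how many generators are needed for a basis, when each generator has its own set of translations. If the level sets of the dimension function of $V$ have boundaries of box dimension less than $d$, then $\ell+1$ generators suffice for a Riesz basis, and this is sharp. In particular, every convex body is the disjoint union of two sets with Riesz bases of exponentials. The Paley--Wiener space of a Jordan measurable set $S$ has an orthonormal basis of lattice translates of finitely many functions if and only if $S$ is measurably equidecomposable with a cube by translations. This applies to the ball. In the other direction, we construct a principal shift invariant space that has no Riesz basis of translates of any finite number of functions.
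\end{abstract}

\maketitle

\section{Introduction}

The standard signal models of sampling and approximation theory are the {\it shift invariant spaces} (SISs), that is, the closed subspaces of $L^2(\R^d)$ preserved by integer translations. Their general theory is developed in \cite{dBDVR94,Bow00}. The basic example is the Paley--Wiener space $PW_S$, formed by the functions whose Fourier transform vanishes outside a bounded set $S$.

The least number $\ell$ of functions whose integer translates span a SIS $V$ is the {\it length} of $V$. Bownik and Kaiblinger \cite{BK06} proved that $\ell$ generic linear combinations of any finite set of generators still generate $V$. Cabrelli, Mosquera and Paternostro \cite{CMP14} determined which linear combinations preserve frames, Riesz bases and orthonormal bases of translates.

A minimal set of frame generators always exists, but minimality does not remove the redundancy of the frame. The integer translates of a finite set can be a Riesz basis for $V$ only if the dimension function of $V$ is constant. To obtain a basis in the other cases one has to allow each generator $\psi_j$ its own set of translations $\Lambda_j$. This leads to the following question: how many generators are needed for $\{T_\lambda\psi_j\colon\lambda\in\Lambda_j,\ j=1,\dots,n\}$ to be a Riesz basis, or an orthonormal basis, for $V$?

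For $V=PW_S$ and $n=1$ this is the classical problem of finding a Riesz basis of exponentials for $L^2(S)$. Such bases exist for finite unions of boxes \cite{KN15,KN16}, for bounded multi-tiles \cite{GL14,Kol15}, for Jordan measurable bounded remainder sets \cite{GL18} and for zonotopes \cite{DL22}. For general compact sets one can approach the critical density with frames and with Riesz sequences \cite{AAC15}. However, Kozma, Nitzan and Olevskii \cite{KNO23} found a bounded set with no Riesz basis of exponentials, and further examples were given recently by Wan \cite{Wan26}. Orthogonal bases of exponentials are rarer: a convex body has one only if it tiles $\R^d$ \cite{LM22}. Frames with several generators were studied by Gabardo and Lai \cite{GaL14}. Conditional bases behave differently, since $L^2(\R)$ itself has a Schauder basis of translates \cite{FLT26}.

We prove three results. The first one (Theorem \ref{thm-riesz}) says that {\it one additional generator is enough} under a mild regularity assumption. If the level sets of the dimension function have boundaries of box dimension less than $d$, then $V$ has a Riesz basis made of integer translates of $\ell+1$ functions. No symmetry or arithmetic structure is needed. Thus every ball, polytope or bounded Lipschitz domain splits into two sets, each having a Riesz basis of exponentials. Example \ref{ex-sharp} shows that $\ell+1$ cannot be lowered, for any $\ell$ and $d$. It also shows that finite linear combinations of given frame generators and their translates are not sufficient.

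The second result (Theorem \ref{thm-onb}) characterizes the Jordan measurable sets $S$ for which $PW_S$ has an {\it orthonormal} basis of lattice translates of finitely many functions. They are the sets for which Tarski's squaring problem can be solved with translations and measurable pieces. As a consequence, the ball is a finite disjoint union of lattice tiles, and its Paley--Wiener space has an orthonormal basis of this kind.

The third result (Theorem \ref{thm-none}) shows that without regularity {\it no finite number of generators is enough}, even if the $\Lambda_j$ are arbitrary subsets of $\R^d$. There is a compact set of almost full measure in the unit cube such that this happens for the Paley--Wiener space of each of its subsets of positive measure. The existence of a set for which one generator fails is the theorem of \cite{KNO23}.

The positive results rest on the solution of Tarski's problem by Laczkovich \cite{Lac90}, in the measurable form of \cite{GMP17,MU17}, and on the method of Kozma and Nitzan \cite{KN15} for combining Riesz bases. Equidecomposability was related to Riesz bases by Grepstad and Lev \cite{GL18}, for translations in a group $\Z^d+\alpha\Z$. The new point is that any finite number of unrelated translations can be absorbed by a single generator. For the negative result we compare a basis with its translates, as in \cite{KNO23}. The difficulty is that the generators can be adapted to the set, and we overcome it by removing random holes at many scales.

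Section \ref{preliminaries} fixes the notation and collects the known results that we use. Sections \ref{tiles} and \ref{extension} contain the tools for the positive and the negative results, respectively. The theorems are stated and proved in Section \ref{results}.

\section{Preliminaries}\label{preliminaries}

All sets are measurable, and relations between sets or functions hold up to null sets. We write $|S|$ for Lebesgue measure, $\chi_S$ for the characteristic function, $T_tf(x)=f(x-t)$ and $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. The Fourier transform is normalized so that $\widehat{T_\lambda f}=e_{-\lambda}\widehat f$. Boxes and cubes have their sides parallel to the axes.

\begin{definition}
A complete sequence $\{f_k\}$ in a Hilbert space is a {\it Riesz basis} with bounds $0<\alpha\le\beta$ if
$$\alpha\sum|c_k|^2\le\Big\|\sum c_kf_k\Big\|^2\le\beta\sum|c_k|^2$$
for all finite sums. It is then also a {\it frame}, that is, $\alpha\|f\|^2\le\sum|\langle f,f_k\rangle|^2\le\beta\|f\|^2$ for every $f$.
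\end{definition}

Lattices have full rank. For a lattice $\Gamma$ we denote its covolume by $|\Gamma|$, its dual lattice by $\Gamma^*$, and we set $\per_\Gamma f=\sum_{\gamma\in\Gamma}T_\gamma f$. A set $S$ is a {\it tile} for $\Gamma$ if $\per_\Gamma\chi_S=1$. In that case $\{|S|^{-1/2}e_\lambda\}_{\lambda\in\Gamma^*}$ is an orthonormal basis for $L^2(S)$. We call $\eps_1\Z\times\dots\times\eps_d\Z$ a {\it rectangular lattice} of {\it mesh} $\max\eps_l$.

Let $V$ be the SIS generated by $\Phi=\{\phi_1,\dots,\phi_m\}$. Its {\it dimension function} is the rank of the Gramian $G_\Phi=[\per_{\Z^d}(\widehat\phi_i\overline{\widehat\phi_j})]_{i,j}$, and the essential supremum of this function is the length $\ell$. We consider the level sets
$$\sigma_j=\{x\in[0,1)^d\colon \mathrm{rk}\,G_\Phi(x)\ge j\},\qquad j=1,\dots,\ell.$$

\begin{theorem}[\cite{dBDVR94,Bow00}]\label{thm-model}
There is a unitary map from $V$ onto $L^2(\sigma_1)\oplus\dots\oplus L^2(\sigma_\ell)$ that turns $T_k$ into multiplication by $e_{-k}$, for every $k\in\Z^d$.
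\end{theorem}

\begin{theorem}[\cite{KN16}]\label{thm-KN}
If $S\subseteq[0,1]^d$ is a finite union of boxes, then $L^2(S)$ has a Riesz basis $\{e_\lambda\}_{\lambda\in\Lambda}$ with $\Lambda\subseteq\Z^d$.
\end{theorem}

\begin{definition}
A bounded set $S$ with $|S|>0$ is {\it squarable} if it has a finite measurable partition $\{S_i\}$ such that suitable translates $S_i+t_i$ form a partition of a cube. It is {\it admissible} if it is squarable and Jordan measurable.
\end{definition}

\begin{theorem}[\cite{GMP17}]\label{thm-GMP}
A bounded subset of $\R^d$ of positive measure whose boundary has upper box dimension less than $d$ is squarable, and hence admissible.
\end{theorem}

We also need the rounding of flows of Marks and Unger, which we write as follows.

\begin{theorem}[{\cite[Section 5]{MU17}}]\label{thm-MU}
Let $w_1,\dots,w_m$, $m\ge2$, be the generators of a free Borel action of $\Z^m$ on a standard Borel space. If an integer valued function has the form $\sum_k(h_k-h_k\circ w_k)$ with bounded real Borel functions $h_k$, then it also has this form with bounded integer valued Borel functions.
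\end{theorem}

Finally, if $u\in L^2(\R^d)$ is supported in a bounded set $U$, then
\begin{equation}\label{PP}
\sum_{k\in\Z^d}\ \sup_{k+[0,1]^d}|\widehat u|^2\le C_U\|u\|^2.
\end{equation}
This Plancherel--P\'olya inequality follows from $\widehat u=\widehat u*\widehat\vartheta$, where $\vartheta\in C_c^\infty$ equals $1$ on $U$.

\section{Periodizations and lattice tiles}\label{tiles}

Let $\cD_\R$ be the set of finite sums $\sum_i(I-T_{t_i})h_i$, where $t_i\in\R^d$ and the $h_i$ are bounded real functions with bounded support. Let $\cD_\Z$ be defined in the same way with integer valued $h_i$. If $S$ is squarable, then
\begin{equation}\label{star}
\chi_\Omega-\chi_S\in\cD_\Z\quad\text{for some cube }\Omega.
\end{equation}
The periodizations of the corresponding $h_i$ along a fine lattice $\Gamma$ have size of order $1/|\Gamma|$. We first show that they can be replaced by much smaller functions.

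\begin{lemma}\label{lem-small}
Let $S$ be a Jordan measurable set that satisfies \eqref{star} with a sum of $r$ terms, and let $\eta>0$. For every rectangular lattice $\Gamma$ of small enough mesh there are vectors $u_i$ and $\Gamma$-periodic integer valued functions $H_i$ such that
$$\per_\Gamma\chi_\Omega-\per_\Gamma\chi_S=\sum_{i=1}^{2r}(I-T_{u_i})H_i,\qquad 0\le H_i\le\frac{\eta}{|\Gamma|}.$$
\end{lemma}

\begin{proof}
Put $\Delta_i=I-T_{t_i}$, $G_i=\per_\Gamma h_i$ and $\nu=\per_\Gamma(\chi_\Omega-\chi_S)$, so that $\nu=\sum_i\Delta_iG_i$. For mesh at most $1$ we have $|G_i|\le C_0/|\Gamma|$, with $C_0$ independent of $\Gamma$. By \eqref{star}, $|\Omega|=|S|$. Since $|\G|\,\per_\Gamma\chi_S$ is a Riemann sum for $|S|$, and likewise for $\Omega$, the product $|\Gamma|\,\|\nu\|_\infty$ tends to $0$ with the mesh.

Fix an integer $K\ge4C_0/\eta$ and define
$$M_i=\frac1K\sum_{k=0}^{K-1}T_{kt_i},\qquad M_i'=\prod_{j\ne i}M_j,\qquad M=\prod_jM_j.$$
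Then $K\Delta_iM_i=I-T_{Kt_i}$. From $I-M=\sum_jM_1\cdots M_{j-1}(I-M_j)$ we get $I-M=\sum_j\Delta_jP_j$, where each $P_j$ is a real linear combination of translations with norm at most $K$ on $L^\infty$. Consider the integer valued functions
$$W_i=\Big\lfloor\frac{M_i'G_i}{K}\Big\rfloor,\qquad \omega_{ij}=\lfloor P_jG_i\rfloor-\lfloor P_iG_j\rfloor,\qquad V_i=G_i-KM_iW_i-\sum_j\Delta_j\omega_{ij}.$$
As $\omega_{ij}=-\omega_{ji}$, we have $\sum_{i,j}\Delta_i\Delta_j\omega_{ij}=0$. Hence
$$\nu=\sum_i(I-T_{t_i})V_i+\sum_i(I-T_{Kt_i})W_i.$$
If the integer parts are omitted, $V_i$ changes by at most $K+2r$ and becomes
$$(I-M)G_i-\sum_j\Delta_j(P_jG_i-P_iG_j)=P_i\nu.$$
Therefore $|V_i|\le K\|\nu\|_\infty+K+2r$ and $|W_i|\le 1+\eta/(4|\Gamma|)$. For small mesh both bounds are at most $\eta/(2|\Gamma|)$. We obtain the $H_i$ by subtracting from each $V_i$ and $W_i$ its essential infimum.
\end{proof}

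Each term $(I-T_u)H$ will be produced by moving part of a box. Given $v\in(0,\infty)^d$ and a set $Y$ contained in $B_v=\prod_l[0,v_l)$, we define
$$A(v,Y)=(B_v\setminus Y)\cup(Y+v).$$
This set is a tile for $v_1\Z\times\dots\times v_d\Z$. If $v-u\in\Gamma$, then for every $x\in\R^d$,
\begin{equation}\label{move}
\per_\Gamma\chi_{A(v,Y)+x}=\per_\Gamma\chi_{B_v+x}-(I-T_u)\per_\Gamma\chi_{Y+x}.
\end{equation}

\begin{lemma}\label{lem-round}
Let $q\in\N$ and let $A\subseteq[0,a]^d$ be a tile for some lattice, where $e^{\pi dqa}<2$. Then $L^2(A)$ has a Riesz basis of exponentials with frequencies in $q\Z^d$.
\end{lemma}

\begin{proof}
Take an orthogonal basis $\{e_\lambda\}$ of $L^2(A)$ and choose $\lambda+\delta_\lambda\in q\Z^d$ with $|\delta_\lambda|_\infty\le q/2$. Expanding $e_{\delta_\lambda}$ in its Taylor series we find, in $L^2(A)$,
$$\Big\|\sum c_\lambda(e_{\lambda+\delta_\lambda}-e_\lambda)\Big\|\le\sum_{\kappa\in\N_0^d\setminus\{0\}}\frac{(\pi qa)^{|\kappa|}}{\kappa!}\Big\|\sum c_\lambda e_\lambda\Big\|=(e^{\pi dqa}-1)\Big\|\sum c_\lambda e_\lambda\Big\|.$$
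So $e_\lambda\mapsto e_{\lambda+\delta_\lambda}$ extends to an invertible operator.
\end{proof}

The next lemma is a version of the basic lemma of \cite{KN15}. We include its proof for the lattices that we need.

\begin{lemma}\label{lem-layers}
Let $\Gamma\supseteq\Z^d$ be a rectangular lattice such that $\Gamma/\Z^d$ is cyclic, and let $D$ be a box that is a tile for $\Gamma$. For $S\subseteq[0,1)^d$ put $D_n=\{x\in D\colon\per_\Gamma\chi_S(x)\ge n\}$, $n\ge1$. Suppose that each nonzero space $L^2(D_n)$ has a Riesz basis $\{e_\lambda\}_{\lambda\in\Lambda_n}$ with $\Lambda_n\subseteq\Gamma^*$. Then $L^2(S)$ has a Riesz basis of exponentials with frequencies in $\Z^d$.
\end{lemma}

\begin{proof}
Choose $b\in\Z^d$ such that $e_b$ is injective on $\Gamma/\Z^d$. For $x\in D_k\setminus D_{k+1}$ let $y_1,\dots,y_k$ be the points of $S\cap(x+\Gamma)$. Up to unimodular factors in its columns, $[e_{nb}(y_i)]_{i,n=1}^k$ is one of finitely many invertible Vandermonde matrices. Thus the equations
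$$f(y_i)=\sum_{n=1}^ke_{nb}(y_i)G_n(x),\qquad i=1,\dots,k,$$
define an isomorphism $J\colon f\mapsto(G_n)_n$ from $L^2(S)$ onto the finite sum $\bigoplus_nL^2(D_n)$.

If $F=\sum_{\lambda\in\Lambda_n}c_\lambda e_\lambda$ with $c\in\ell^2(\Lambda_n)$, then $F$ is $\Gamma$-periodic. Hence the $n$-th component of $J(e_{nb}F)$ is $F|_{D_n}$, and the later components vanish. So the synthesis operator of $\{e_{\lambda+nb}\colon\lambda\in\Lambda_n,\ n\ge1\}$, followed by $J$, is a bounded block triangular operator with invertible diagonal blocks. It is therefore invertible.
\end{proof}

\section{Extensions of basis expansions}\label{extension}

The Fourier transform turns a system of translates in $PW_S$ into a system
\begin{equation}\label{system}
\{e_\lambda g_j\colon\lambda\in\Lambda_j,\ j=1,\dots,n\}
\end{equation}
in $L^2(S)$. We call the $g_j$ {\it windows} and extend them by zero outside $S$. Throughout this section $S\subseteq[0,1]^d$ and $|S|>0$.

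If \eqref{system} is a Riesz basis, then each $\Lambda_j$ is uniformly discrete, because $\|e_\lambda g_j-e_{\lambda'}g_j\|\to0$ as $\lambda-\lambda'\to0$. Also, replacing every $\Lambda_j$ by $\Lambda_j-a$ does not change the bounds.

\begin{lemma}\label{lem-bounded}
If \eqref{system} is a Riesz basis for $L^2(S;\C^m)$, then there is a Riesz basis of the same form whose windows are some of the $g_j$ and satisfy
\begin{equation}\label{windows}
c|v|^2\le\sum_j|\langle v,g_j(x)\rangle|^2\le C|v|^2
\end{equation}
for some $c,C>0$, almost every $x\in S$ and all $v\in\C^m$.
\end{lemma}

\begin{proof}
Suppose that some $\Lambda_i$ is not relatively dense, and take points $a_k$ with $\mathrm{dist}(a_k,\Lambda_i)\to\infty$. Along a subsequence the sets $\Lambda_j-a_k$ converge locally to sets $\Lambda_j'$, and $\Lambda_i'=\emptyset$. The Riesz inequalities pass to the limit. For bounded $f$ the frame inequalities also do, by \eqref{PP} applied to $u_j=\langle f(\cdot),g_j(\cdot)\rangle$. They extend to all $f$ by density. So the limit system is a Riesz basis with fewer windows.

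Repeating this step, we may assume that every $\Lambda_j$ is relatively dense. Fix $R$ such that each ball of radius $R$ meets every $\Lambda_j$. For bounded $f$, integrate the frame inequalities for the sets $\Lambda_j-a$ over $|a|\le R$. The middle term becomes $\sum_j\int|\widehat u_j(\xi)|^2\,\#\{\lambda\in\Lambda_j\colon|\lambda-\xi|\le R\}\,d\xi$. Hence $\sum_j\|u_j\|^2$ is comparable to $\|f\|^2$, which gives \eqref{windows}.
\end{proof}

In the next two lemmas, \eqref{system} is a Riesz basis for $L^2(S)$ with bounds $\alpha,\beta$, and $g=(g_1,\dots,g_n)$ is bounded. Let $U=[-1,2]^d$. For $f=\sum c_{j,\lambda}e_\lambda g_j$ we define
$$f^\sharp=\Big(\sum_{\lambda\in\Lambda_j}c_{j,\lambda}e_\lambda\Big)_{j=1}^n\in L^2(U;\C^n),\qquad d\mu_f=\chi_U|f^\sharp|^2\,dx.$$
By \eqref{PP} and duality, $\mu_f(U)\le C\|f\|^2$. Note that $g\cdot f^\sharp=f$ on $U$.

\begin{lemma}\label{lem-leak}
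If $|t|_\infty\le1$ and $f\in L^2(S)$ is a unit vector that vanishes on $S+t$, then
$$\int_{S+t}|T_tg-g|^2\,d\mu_f\ge\frac\alpha\beta.$$
\end{lemma}

\begin{proof}
On $S+t$ we have $(T_tg-g)\cdot f^\sharp=T_tg\cdot f^\sharp=T_t\big(\sum c_{j,\lambda}e_\lambda(t)\,e_\lambda g_j\big)$. The squared norm of this function is at least $\alpha\sum|c_{j,\lambda}|^2\ge\alpha/\beta$.
\end{proof}

The following estimate is a dimension count in the spirit of \cite{RS95}.

\begin{lemma}\label{lem-trace}
There is a constant $C$, depending only on the basis, with the following property. Let $A\subseteq S$ have positive measure, let $A_1,\dots,A_k$ be a partition of $A$, and let $|Z|\le\gamma$ with $\gamma>0$. Then some unit vector $f$, supported in one of the $A_i$, satisfies $\mu_f(Z)\le C\gamma/|A|$.
\end{lemma}

\begin{proof}
Let $X$ be the synthesis operator of \eqref{system} and $G=X^*X$. Say that a bounded family of coefficient sequences $c$, each with an assigned center $\xi\in\R^d$, is {\it localized} if $\sum_j\sum_{|\lambda-\xi|>R}|c_{j,\lambda}|^2\to0$ uniformly as $R\to\infty$.

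By \eqref{PP} for $g_i\overline{g_j}$, the columns of $G$ are localized at their own frequencies. It follows that $G$ preserves localized families. Indeed, up to a uniformly small error, $Gc$ is a combination with bounded coefficients of a bounded number of columns centered near $\xi$. Since $G^{-1}$ is a norm limit of polynomials in $G$, it preserves localized families as well.

Put $f_{i,\xi}=\chi_{A_i}e_\xi$ for $\xi\in\Z^d$. By \eqref{PP} for $\chi_{A_i}\overline{g_j}$, the sequences $X^*f_{i,\xi}$ are localized at $\xi$. Hence so are $X^{-1}f_{i,\xi}=G^{-1}X^*f_{i,\xi}$.

Let $Y_Rf$ be the restriction to $Z\cap U$ of the part of $f^\sharp$ with frequencies $|\lambda|_\infty\le2R$. There are at most $CR^d$ such frequencies for $R\ge1$, so the Hilbert--Schmidt norm satisfies $\|Y_R\|_{HS}^2\le C\gamma R^d$. The $f_{i,\xi}$ form a Bessel sequence with bound $1$. Using localization for the other frequencies, we get
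$$\sum_i\sum_{|\xi|_\infty\le R}\mu_{f_{i,\xi}}(Z)\le2\|Y_R\|_{HS}^2+o(R^d)\le3C\gamma R^d$$
for large integers $R$. On the other hand, $\sum_i\sum_{|\xi|_\infty\le R}\|f_{i,\xi}\|^2\ge|A|R^d$. So one of the $f_{i,\xi}$, after normalization, has the required property.
\end{proof}

We now construct the holes. For a set $Z$ and $k\in\N$, we write
$$\theta_{Z,k}(y)=k^d\,\big|Z\cap\big(y+[-\tfrac2k,\tfrac2k]^d\big)\big|.$$
Then $\theta_{Z,k}\le4^d$ and $\int\theta_{Z,k}=4^d|Z|$. An {\it $N$-cell} is a cube $Q_s=(s+[0,1]^d)/N$ with $s\in\Z^d$.

\begin{lemma}\label{lem-holes}
For every $k\in\N$ and $0<\delta<1$ there are $N\in\N$ and a union $H$ of $N$-cells, with $|H\cap[0,1]^d|\le2\delta$, such that the following holds. Given an $N$-cell $Q\subseteq[0,1]^d$, a set $Z$, and an absolutely continuous measure $\mu\ge0$ on $U$ of mass at most $1$, there is $t\in[0,\frac1k]^d$ with
$$Q-t\subseteq H\qquad\text{and}\qquad\mu\big((Z\setminus H)+t\big)\le C_d\Big(\int\theta_{Z,k}^{1/2}\,d\mu+\frac1k\Big).$$
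\end{lemma}

\begin{proof}
Define a decreasing sequence $a_i$ and an increasing sequence $m_i$ by
$$a_0=1,\qquad m_i=2^d(1+1/a_i),\qquad a_{i+1}=\delta^{m_i}m_i^{-2}k^{-d-2},$$
and let $m=\lceil2m_k\rceil$. Let $N=kL$, with $L$ a large integer, and $\mathcal B=\{0,\dots,L-1\}^d$.

{\it Choice of $H$.} Include each point of $\Z^d$ in a set $\mathcal H$ independently with probability $\delta$. We claim that, with positive probability,
\begin{equation}\label{random}
\tfrac12\delta^{\#E}L^d\le\#\{\tau\in\mathcal B\colon E-\tau\subseteq\mathcal H\}\le2\delta^{\#E}L^d
\end{equation}
for all $E\subseteq[-3N,3N]^d\cap\Z^d$ with $1\le\#E\le m$. The count has mean $\delta^{\#E}L^d$. It depends on at most $mL^d$ random choices, and each of them changes it by at most $m$. By McDiarmid's inequality, \eqref{random} fails with probability at most $2\exp(-\delta^{2m}L^d/(2m^3))$. There are at most $(7N)^{dm}$ sets $E$, so the claim holds for large $L$.

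Fix such a set $\mathcal H$ and let $H=\bigcup_{s\in\mathcal H}Q_s$. The case $\#E=1$ gives $|H\cap[0,1]^d|\le2\delta$.

{\it The heavy cells.} Let $Q=Q_{s_0}$, $Z$ and $\mu$ be given. For some $0\le i<k$, the cells with $a_{i+1}<\mu(Q_s)\le a_i$ have total mass at most $1/k$. Call a cell {\it heavy} if $\mu(Q_s)>a_i$ and {\it light} if $\mu(Q_s)\le a_{i+1}$. Put
$$E=\big(\{s_0\}\cup\{s\colon Q_s\text{ is heavy}\}\big)-\{0,1\}^d,$$
so that $\#E\le m_i$, and
$$\Theta=\{\tau\in\mathcal B\colon E-\tau\subseteq\mathcal H\},\qquad W=\bigcup_{\tau\in\Theta}Q_\tau\subseteq[0,\tfrac1k]^d.$$
For $t\in W$, translation by $-t$ sends $Q$ and every heavy cell into $H$. In particular, the heavy cells do not meet $(Z\setminus H)+t$. It remains to bound the mean over $t\in W$ of $\mu'(Z+t)$, where $\mu'$ is the restriction of $\mu$ to the light cells.

{\it The light cells.} Let $v\in\Z^d$. The set $\Theta\cap(\Theta+v)$ is empty unless $|v|_\infty<L$, and its elements satisfy $(E\cup(E+v))-\tau\subseteq\mathcal H$. If $v\notin E-E$, then $E\cup(E+v)$ has $2\#E$ points, and \eqref{random} gives $\#(\Theta\cap(\Theta+v))\le8(\#\Theta)^2/L^d$. For the other $v$ we use the trivial bound $\#\Theta\le2\delta^{-m_i}(\#\Theta)^2/L^d$.

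For $y\in Q_s$ and $y'\in Q_{s'}$, the measure of $W\cap(W+y-y')$ is at most $N^{-d}$ times the sum of these counts over $v\in s-s'+\{-1,0,1\}^d$. Writing $E'=E-E+\{-1,0,1\}^d$, we obtain
\begin{equation}\label{overlap}
\frac{|W\cap(W+y-y')|}{|W|^2}\le(3k)^d\big(8+2\delta^{-m_i}\chi_{E'}(s-s')\big).
\end{equation}

Divide $U$ into $(3k)^d$ cubes $b$ of side $1/k$, and set
$$p_b(z)=\frac1{|W|}\int_b\chi_W(y-z)\,d\mu'(y).$$
The mean that we need is $\sum_b\int_Zp_b$. Now $\|p_b\|_2^2$ is the integral of the left side of \eqref{overlap} over $b\times b$ with respect to $\mu'\times\mu'$. Since $\#E'\le3^dm_i^2$ and each light cell has mass at most $a_{i+1}$,
$$\|p_b\|_2^2\le C_d\,k^d\big(\mu'(b)^2+k^{-d-2}\mu'(b)\big).$$
For every $y\in b$, the support of $p_b$ lies in $y+[-\frac2k,\frac2k]^d$. Hence, by the Cauchy--Schwarz inequality,
$$\int_Zp_b\le C_d\,\inf_b\theta_{Z,k}^{1/2}\,\big(\mu'(b)+k^{-d/2-1}\mu'(b)^{1/2}\big).$$
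We sum over $b$ and use $\sum_b\mu'(b)^{1/2}\le(3k)^{d/2}$ and $\theta_{Z,k}\le4^d$. The mean is thus at most $C_d(\int\theta_{Z,k}^{1/2}d\mu+1/k)$, and some $t\in W$ has the required properties.
\end{proof}

\section{Main results}\label{results}

We begin with Riesz bases. By Theorem \ref{thm-GMP}, the hypothesis below holds whenever the boundaries of the level sets have upper box dimension less than $d$.

\begin{theorem}\label{thm-riesz}
Let $V\subseteq L^2(\R^d)$ be a SIS of length $\ell$ whose level sets $\sigma_1,\dots,\sigma_\ell$ are admissible. Then there exist $\psi_0,\dots,\psi_\ell\in V$ and $\Lambda_0,\dots,\Lambda_\ell\subseteq\Z^d$ such that $\{T_\lambda\psi_j\colon\lambda\in\Lambda_j,\ j=0,\dots,\ell\}$ is a Riesz basis for $V$.
\end{theorem}

\begin{proof}
Call a subset of $[0,1)^d$ {\it good} if it has a Riesz basis of exponentials with frequencies in $\Z^d$. Fix any cube $O\subseteq\sigma_\ell$. We will find disjoint sets $R_1,\dots,R_\ell\subseteq O$ such that $R=\bigcup_jR_j$ and all the sets $\sigma_j\setminus R_j$ are good. The theorem then follows from Theorem \ref{thm-model}, because
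$$\bigoplus_jL^2(\sigma_j)\cong L^2(R)\oplus\bigoplus_jL^2(\sigma_j\setminus R_j).$$
The generators are the functions that correspond to $\chi_R$ and to the $\chi_{\sigma_j\setminus R_j}$.

{\it Choice of parameters.} Each $\sigma_j$ satisfies \eqref{star} with a cube $\Omega_j$ and a sum of $r_j\ge1$ terms. Let $m=2\sum r_j$, and partition $\{1,\dots,m\}$ into sets $I_j$ with $2r_j$ elements. Let $x_0$ be the corner of $O$ with the smallest coordinates. Choose $q\in\N$ with $(m+1)/q$ less than the side of $O$, and put $x_i=x_0+(i/q,0,\dots,0)$. Take $b_1>0$ with $e^{3\pi dqb_1}<2$, which implies $3b_1<1/q$, and let $b_{i+1}=b_i/6$.

Let $\Gamma=N_1^{-1}\Z\times\dots\times N_d^{-1}\Z$, where the $N_l$ are distinct primes, so that $\Gamma/\Z^d$ is cyclic. We take them so large that the mesh is at most $b_m/2$ and Lemma \ref{lem-small} applies to every $\sigma_j$ with $\eta=(b_m/4)^d$. Thus
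\begin{equation}\label{flows}
\per_\Gamma\chi_{\Omega_j}-\per_\Gamma\chi_{\sigma_j}=\sum_{i\in I_j}(I-T_{u_i})H_i,\qquad0\le H_i\le\frac{(b_m/4)^d}{|\Gamma|}.
\end{equation}

{\it The sets $R_j$.} The cube $[b_i/2,b_i)^d$ contains at least $(b_i/4)^d/|\Gamma|$ disjoint boxes that are tiles for $\Gamma$. From the $n$-th of them select the points $y$ with $H_i(y+x_i)\ge n$. This gives a set $Y_i\subseteq[b_i/2,b_i)^d$ with $\per_\Gamma\chi_{Y_i+x_i}=H_i$. Choose $v_i\in(u_i+\Gamma)\cap[b_i,2b_i)^d$ and let $A_i=A(v_i,Y_i)$. Then
$$[0,b_i/2)^d\subseteq A_i\subseteq[0,3b_i)^d,$$
so $A_1\supseteq A_2\supseteq\dots\supseteq A_m$. The sets $A_i+x_i$ are disjoint and lie in $O$. We define
$$R_j=\bigcup_{i\in I_j}(A_i+x_i).$$

{\it The set $R$ is good.} Apply Lemma \ref{lem-layers} with the lattice $q^{-1}\Z\times\Z^{d-1}$ and the box $x_0+[0,1/q)\times[0,1)^{d-1}$. Because the $A_i$ are nested, the sets $D_n$ are exactly $A_n+x_0$. By Lemma \ref{lem-round}, each of them has a Riesz basis with frequencies in $q\Z^d$, which is contained in the dual lattice.

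{\it The sets $\sigma_j\setminus R_j$ are good.} By \eqref{move} and \eqref{flows},
$$\per_\Gamma\chi_{\sigma_j\setminus R_j}=\per_\Gamma\chi_{\Omega_j}-\sum_{i\in I_j}\per_\Gamma\chi_{B_{v_i}+x_i}.$$
The level sets of this function in $D=\prod_l[0,1/N_l)$ are finite unions of boxes. By Theorem \ref{thm-KN}, rescaled to $D$, they have Riesz bases with frequencies in $\Gamma^*$. Another application of Lemma \ref{lem-layers} finishes the proof.
\end{proof}

After a translation and a dilation, the case $\ell=1$ of this proof gives the following.

\begin{corollary}\label{cor-two}
Let $S\subseteq\R^d$ be admissible, for instance a convex body, and let $O\subseteq S$ be any cube. There is a set $R\subseteq O$ such that both $L^2(R)$ and $L^2(S\setminus R)$ have Riesz bases of exponentials. In particular, $PW_S$ has a Riesz basis of translates of two functions.
\end{corollary}

With more generators we can obtain an orthonormal basis in which every set of translations is a lattice. In this setting the geometric condition is also necessary.

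\begin{theorem}\label{thm-onb}
For a Jordan measurable set $S\subseteq\R^d$ with $|S|>0$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item There are functions $\psi_1,\dots,\psi_n$ and lattices $\Lambda_1,\dots,\Lambda_n$ such that $\{T_\lambda\psi_j\colon\lambda\in\Lambda_j,\ j=1,\dots,n\}$ is an orthonormal basis for $PW_S$.
\item $S$ is a finite disjoint union of sets, each of which is a tile for some lattice.
\item $S$ is squarable.
\end{enumerate}
They all hold if $\partial S$ has upper box dimension less than $d$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). A bounded lattice tile can be rearranged into a parallelepiped by finitely many translations, and a finite disjoint union of parallelepipeds is squarable by Theorem \ref{thm-GMP}. So (b) implies (c). Since (c) implies \eqref{star}, it suffices to show that \eqref{star} implies (b) and that (a) implies \eqref{star}.

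Assume \eqref{star}, with $r$ terms. Fix a cube $O\subseteq S$ of side $a$ and let $\eta=(a/6)^d/(4r)$. Let $\eps$ be the side of $\Omega$ divided by a large integer $N$, and let $\Gamma=\eps\Z^d$. Apply Lemma \ref{lem-small} and split each $H_i$ into its level sets. We obtain vectors $u_p$ and sets $Y_p\subseteq[0,\eps)^d$ such that
$$N^d-\per_\Gamma\chi_S=\sum_{p=1}^M(I-T_{u_p})\per_\Gamma\chi_{Y_p},\qquad M\le2r\eta\,\eps^{-d}.$$
Choose $v_p\in(u_p+\Gamma)\cap[\eps,2\eps)^d$. The $2M$ sets
$$A(v_p,Y_p)\qquad\text{and}\qquad[0,2\eps)^d\setminus B_{v_p}$$
lie in $[0,3\eps)^d$. Those of the first kind are lattice tiles. Those of the second kind are finite disjoint unions of boxes, and every box is a lattice tile.

For large $N$, the cube $O$ contains at least $(a/(6\eps))^d\ge2M$ disjoint $\Gamma$-translates of $[0,3\eps)^d$. So we can place disjoint $\Gamma$-translates of these $2M$ sets in $O$. Let $S'$ be what remains of $S$ when they are removed. By \eqref{move},
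$$\per_\Gamma\chi_{S'}=\per_\Gamma\chi_S-2^dM+\sum_{p=1}^M(I-T_{u_p})\per_\Gamma\chi_{Y_p}=N^d-2^dM.$$
For $1\le k\le N^d-2^dM$, take from each coset of $\Gamma$ the $k$-th point of $S'$ in the lexicographic order. This splits $S'$ into measurable tiles for $\Gamma$, and (b) follows.

Now assume (a). We will use twice that, if $\varphi$ is bounded with bounded support, $\per_\Gamma\varphi=0$ and $D$ is a fundamental parallelepiped of $\Gamma$, then
\begin{equation}\label{zero-per}
\varphi=\sum_{\gamma\in\Gamma}(I-T_{-\gamma})(\varphi\chi_{D+\gamma}),
\end{equation}
where the sum is finite.

Put $f_j=|\widehat\psi_j|^2/|\Lambda_j|$. Orthonormality gives $\per_{\Lambda_j^*}f_j=1$. For $u\in L^2(S)$ and $\xi\in\R^d$, Parseval's identity reads
$$\|u\|^2=\sum_j\sum_{\lambda\in\Lambda_j}|\langle u,e_{\lambda+\xi}\widehat\psi_j\rangle|^2.$$
The $j$-th term is $\Lambda_j$-periodic in $\xi$, with mean $\int|u|^2f_j$. Therefore $\sum_jf_j=\chi_S$. Choose disjoint parallelepipeds $P_j$ that are tiles for $\Lambda_j^*$. By \eqref{zero-per}, $f_j-\chi_{P_j}\in\cD_\R$. Since $\bigcup_jP_j$ is squarable, $\chi_\Omega-\chi_S\in\cD_\R$ for some cube $\Omega$.

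The translations involved lie in a free abelian group $\Sigma\subseteq\R^d$ with a basis $w_1,\dots,w_m$, $m\ge2$. By telescoping, $\chi_\Omega-\chi_S=\sum_k(I-T_{w_k})h_k$, with $h_k$ bounded and of bounded support. Choose $L>0$ such that $\Gamma=L\Z^d$ meets $\Sigma$ only at $0$. Then $\Sigma$ acts freely on $\R^d/\Gamma$. We periodize the last identity and apply Theorem \ref{thm-MU} on an invariant Borel set of full measure. This gives
$$\per_\Gamma(\chi_\Omega-\chi_S)=\sum_k(I-T_{w_k})H_k,$$
with $H_k$ bounded, $\Gamma$-periodic and integer valued. The integer valued function $\chi_\Omega-\chi_S-\sum_k(I-T_{w_k})(H_k\chi_{[0,L)^d})$ has zero periodization. It belongs to $\cD_\Z$ by \eqref{zero-per}, and this proves \eqref{star}.
\end{proof}

We turn to sets without regularity. For any $S\subseteq[0,1]^d$ of positive measure, $PW_S$ has length one, and the integer translates of the function $\phi$ with $\widehat\phi=\chi_S$ form a Parseval frame for it.

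\begin{theorem}\label{thm-none}
For every $d\ge1$ and $0<\eta<1$ there is a compact set $K\subseteq[0,1]^d$ with $|K|\ge1-\eta$ and the following property. If $S\subseteq K$ and $|S|>0$, then there are no $n\in\N$, functions $\psi_1,\dots,\psi_n$ and sets $\Lambda_1,\dots,\Lambda_n\subseteq\R^d$ for which $\{T_\lambda\psi_j\colon\lambda\in\Lambda_j,\ j=1,\dots,n\}$ is a Riesz basis for $PW_S$.
\end{theorem}

\begin{proof}
For each $k\in\N$ let $N_k$ and $H_k$ be given by Lemma \ref{lem-holes} with $\delta=2^{-k-1}\eta$. Remove the interiors of all the $H_k$ from $[0,1]^d$ and call the result $K$. Then $K$ is compact, $|K|\ge1-\eta$ and $|K\cap H_k|=0$ for all $k$.

Suppose that $PW_S$ has such a basis. By Lemma \ref{lem-bounded}, $L^2(S)$ has a Riesz basis \eqref{system} with $g$ bounded. In what follows, $C$ depends only on this basis.

Let $0<\gamma<1$. By Lusin's theorem, $g$ agrees with a continuous compactly supported function $\widetilde g$ outside a set $Z$ with $|Z|\le\gamma^2$. Choose $k\ge1/\gamma$ so large that $|T_t\widetilde g-\widetilde g|\le\gamma$ for $t\in[0,\frac1k]^d$. The set $Z'=\{\theta_{Z,k}>\gamma\}$ has measure at most $4^d\gamma$.

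Apply Lemma \ref{lem-trace} to $Z\cup Z'$ and to the partition of $S$ by the $N_k$-cells. We get an $N_k$-cell $Q\subseteq[0,1]^d$ and a unit vector $f\in L^2(S\cap Q)$ with $\mu_f(Z\cup Z')\le C\gamma$. In particular,
$$\int\theta_{Z,k}^{1/2}\,d\mu_f\le\gamma^{1/2}\mu_f(U)+2^d\mu_f(Z')\le C\gamma^{1/2}.$$
Lemma \ref{lem-holes}, applied to a fixed multiple of $\mu_f$, gives $t\in[0,\frac1k]^d$ with $Q-t\subseteq H_k$ and $\mu_f((Z\cap S)+t)\le C\gamma^{1/2}$.

The first property implies that $f$ vanishes on $S+t$. On $S+t$ we have $|T_tg-g|\le\gamma$ outside $Z\cup((Z\cap S)+t)$. Thus, by Lemma \ref{lem-leak},
$$\frac\alpha\beta\le\gamma^2\mu_f(U)+4\|g\|_\infty^2\Big(\mu_f(Z)+\mu_f\big((Z\cap S)+t\big)\Big)\le C\gamma^{1/2}.$$
This is false for small $\gamma$.
\end{proof}

\begin{remark}
The sets in Theorem \ref{thm-none} are not Jordan measurable. We do not know whether Corollary \ref{cor-two} extends to Jordan measurable sets that are not squarable. Nor have we determined the least $n$ in Theorem \ref{thm-onb} when $S$ is a ball.
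\end{remark}

We end by showing that Theorem \ref{thm-riesz} is sharp. The use of many disjoint translates of a family of short intervals is taken from \cite{KNO23}.

\begin{example}\label{ex-sharp}
Let $M_k=(k!)^3$ and $\eps_0=1$. Choose $\eps_k>0$ with $(k+1)M_k\eps_k<\eps_{k-1}/2$ and $\eps_k\le e^{-M_{k+1}}$. Let $A_k\subseteq(\eps_{k-1}/2,\eps_{k-1})$ consist of $M_k$ intervals of length $\eps_k$, separated by gaps of length $k\eps_k$, and let $S=\bigcup_{k\ge1}A_k$.

If $k\ge2$ and $\eps_k\le r<\eps_{k-1}$, then $\partial S$ is covered by $4M_k\le4\log(1/r)$ intervals of length $r$. So $\partial S$ has box dimension zero and $S$ is admissible. For $d>1$ we multiply all sets by $[0,1)^{d-1}$ and translate only in the first coordinate.

{\it We claim that $L^2(S)$ has no Riesz basis \eqref{system} whose windows are restrictions of continuous functions on $\R^d$.} Suppose that it has one. For $k\ge2$, let $Z_k$ be the union of the intervals $[x,x+(k+1)\eps_k]$, where $x$ is $0$ or the right endpoint of an interval of $A_1\cup\dots\cup A_{k-1}$. Then $|Z_k|/|A_k|\le2(k+1)/k^3$. By Lemma \ref{lem-trace} there are unit vectors $f_k\in L^2(A_k)$ with $\mu_{f_k}(Z_k)\to0$.

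The sets $A_k+i\eps_k$, $1\le i\le k$, are disjoint, so $\mu_{f_k}(A_k+t_k)\le C/k$ for some $t_k=i\eps_k$. The function $f_k$ vanishes on $S+t_k$, and
$$(S+t_k)\setminus S\subseteq Z_k\cup(A_k+t_k).$$
On $(S+t_k)\cap S$ the difference $T_{t_k}g-g$ tends to zero uniformly. This contradicts Lemma \ref{lem-leak} and proves the claim.

In particular, if $\widehat\phi=\chi_S$, then finitely many finite linear combinations of translates of the frame generator $\phi$ never generate a Riesz basis for $PW_S$.

Finally, let $V$ be a SIS with $\sigma_1=\dots=\sigma_\ell=S$, so that $V\cong L^2(S;\C^\ell)$. Suppose that $V$ has a Riesz basis of integer translates of at most $\ell$ functions. By Lemma \ref{lem-bounded} we may assume \eqref{windows}. Then there are exactly $\ell$ windows, and the matrix with columns $g_1(x),\dots,g_\ell(x)$ is bounded and has a bounded inverse. Multiplying by the inverse, we see that $\{e_\lambda\}_{\lambda\in\Lambda_1}$ is a Riesz basis for $L^2(S)$, against the claim. Hence $\ell+1$ generators are necessary. For $V=PW_S$ the same argument applies to arbitrary real translations, so Corollary \ref{cor-two} is sharp as well.
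\hfill$\blacksquare$
\end{example}

\begin{thebibliography}{99}

\bibitem{AAC15} E. Agora, J. Antezana and C. Cabrelli, {\it Multi-tiling sets, Riesz bases, and sampling near the critical density in LCA groups}, Adv. Math. 285 (2015), 454--477.

\bibitem{dBDVR94} C. de Boor, R. DeVore and A. Ron, {\it The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$}, J. Funct. Anal. 119 (1994), 37--78.

\bibitem{Bow00} M. Bownik, {\it The structure of shift-invariant subspaces of $L^2(\R^n)$}, J. Funct. Anal. 177 (2000), 282--309.

\bibitem{BK06} M. Bownik and N. Kaiblinger, {\it Minimal generator sets for finitely generated shift-invariant subspaces of $L^2(\R^n)$}, J. Math. Anal. Appl. 313 (2006), 342--352.

\bibitem{CMP14} C. Cabrelli, C. A. Mosquera and V. Paternostro, {\it Linear combinations of frame generators in systems of translates}, J. Math. Anal. Appl. 413 (2014), 776--788.

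\bibitem{DL22} A. Debernardi and N. Lev, {\it Riesz bases of exponentials for convex polytopes with symmetric faces}, J. Eur. Math. Soc. 24 (2022), 3017--3029.

\bibitem{FLT26} D. Freeman, L. Liehr and M. A. Taylor, {\it Structured coordinate systems in $L^p(\R)$}, arXiv:2610.18709.

\bibitem{GaL14} J.-P. Gabardo and C.-K. Lai, {\it Frames of multi-windowed exponentials on subsets of $\R^d$}, Appl. Comput. Harmon. Anal. 36 (2014), 461--472.

\bibitem{GMP17} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, {\it Measurable circle squaring}, Ann. of Math. 185 (2017), 671--710.

\bibitem{GL14} S. Grepstad and N. Lev, {\it Multi-tiling and Riesz bases}, Adv. Math. 252 (2014), 1--6.

\bibitem{GL18} S. Grepstad and N. Lev, {\it Riesz bases, Meyer's quasicrystals, and bounded remainder sets}, Trans. Amer. Math. Soc. 370 (2018), 4273--4298.

\bibitem{Kol15} M. N. Kolountzakis, {\it Multiple lattice tiles and Riesz bases of exponentials}, Proc. Amer. Math. Soc. 143 (2015), 741--747.

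\bibitem{KN15} G. Kozma and S. Nitzan, {\it Combining Riesz bases}, Invent. Math. 199 (2015), 267--285.

\bibitem{KN16} G. Kozma and S. Nitzan, {\it Combining Riesz bases in $\R^d$}, Rev. Mat. Iberoam. 32 (2016), 1393--1406.

\bibitem{KNO23} G. Kozma, S. Nitzan and A. Olevskii, {\it A set with no Riesz basis of exponentials}, Rev. Mat. Iberoam. 39 (2023), 2007--2016.

\bibitem{Lac90} M. Laczkovich, {\it Equidecomposability and discrepancy; a solution of Tarski's circle-squaring problem}, J. Reine Angew. Math. 404 (1990), 77--117.

\bibitem{LM22} N. Lev and M. Matolcsi, {\it The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem{MU17} A. S. Marks and S. T. Unger, {\it Borel circle squaring}, Ann. of Math. 186 (2017), 581--605.

\bibitem{RS95} J. Ramanathan and T. Steger, {\it Incompleteness of sparse coherent states}, Appl. Comput. Harmon. Anal. 2 (1995), 148--153.

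\bibitem{Wan26} Z. Wan, {\it Sets with no Riesz bases of exponentials}, arXiv:2609.16674.

\end{thebibliography}

\end{document}
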